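# Inflection Points of Closed Plane Curves: A Sharp Bound and ∃ℝ-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a generic closed plane curve with $n$ double points, $s$ Seifert circles and rotation number $r$ can be redrawn with at most $s-|r|\le n+1-|r|$ inflection points. The bound is sharp and proves a conjecture of Nenashev. We also show that deciding whether a given number of inflection points suffices is complete for the existential theory of the reals, which confirms the NP-hardness conjectured by Shapiro. Put simply, it is already hard to decide whether a closed route with a prescribed crossing pattern can be driven while steering only to the left. The bound and the hardness both come from cutting the curve into chords of a disc and arcs that wind around the disc.

## 1 Introduction

How much of the shape of a curve is forced by its topology is an old question in geometry. For instance, every drawing of the figure eight has at least two inflection points. In 1995 Arnold asked for estimates, in combinatorial terms, of the least number $I(\gamma)$ of inflection points of a curve isotopic to a given generic closed plane curve $\gamma$; see [15].

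Shapiro [15] gave a combinatorial description of $I$ for tree-like curves, which are the curves disconnected by each of their double points. Ohno, Ozawa and Umehara [12] defined a combinatorial lower bound $\mu(\gamma)\le I(\gamma)$ for all curves. They asked whether $\mu=0$ implies $I=0$, whether $I$ can exceed $\mu$, and whether $I\le 2n$ for curves with $n$ double points. Nenashev [11] proved $I\le 2n$ and conjectured $I\le n+1$. For tree-like curves other than the figure eight he obtained the tight bound $n$. Most recently, Shapiro [16] studied a class slightly larger than the tree-like curves, and conjectured that computing $I$ is NP-hard in general.

In this paper we prove both conjectures and answer the first two questions of [12]. We also give an algorithm that computes $I$ for every curve; as far as we know, none was available. The closest complexity result is due to Erickson [7], who showed that minimizing the number of vertices of a polygon isotopic to a given curve is $\exists\mathbb R$-complete. Like him, we reduce from the stretchability of pseudolines. In his problem the budget on vertices forces the pseudolines to be straight. Forbidding inflections has no such direct effect, since every pseudoline arrangement can be drawn with convex arcs [6].

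**Notation.** A *curve* is an oriented smooth immersion of the circle in the plane whose only multiple points are finitely many transversal double points, called *crossings*. Their number is $n$. An *inflection* is a zero of the signed curvature, which is positive where the curve turns left. Two closed curves, possibly only piecewise smooth, are *isotopic* if an orientation-preserving homeomorphism of the plane maps one to the other. We let $I(\gamma)$ be the least number of inflections of a curve isotopic to $\gamma$. It does not change when $\gamma$ is reversed or reflected.

For $n\ge1$ the image of $\gamma$ is a connected directed plane graph $G$, whose vertices are the crossings and which has $2n$ edges. Its rotation system and outer face determine the isotopy class, and they are the input of our algorithmic problems. Using diffeomorphisms instead of homeomorphisms gives the same classes of smooth curves.

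At each crossing, reconnect each incoming edge to the outgoing edge of the other strand. This produces disjoint simple closed curves, the *Seifert circles*. Let $s_+$ of them be counterclockwise and $s_-$ clockwise, and put $s=s_++s_-$. The reconnection preserves total turning, so the rotation number of $\gamma$ is $r=s_+-s_-$.

The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to the existential theory of the reals. It contains NP and is contained in PSPACE [3]. Our results are the following.

**Theorem 1.** *Every curve satisfies*
$$I(\gamma)\le s-|r|\le n+1-|r|,$$
*and $I(\gamma)\le 2\lfloor n/2\rfloor$ if $n\ge2$. The value $n+1-|r|$ is attained whenever $1\le |r|\le n+1$ and $r\equiv n+1 \pmod 2$. The value $2\lfloor n/2\rfloor$ is attained for every $n$.*

**Theorem 2.** *Given a curve $\gamma$ and an integer $k$, deciding whether $I(\gamma)\le k$ is $\exists\mathbb R$-complete. For every fixed $\varepsilon>0$ it is $\exists\mathbb R$-hard to distinguish curves with $I(\gamma)=0$ from curves with $I(\gamma)\ge n^{1-\varepsilon}$.*

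**Theorem 3.** *There are a constant $c>0$ and curves with arbitrarily many crossings such that $\mu(\gamma)=0$ and $I(\gamma)\ge cn$.*

For Arnold's problem, Theorem 1 gives the best possible estimate in terms of $n$. By Theorem 2, no estimate computable in polynomial time is always within a factor $n^{1-\varepsilon}$ of the truth, unless $\mathrm P=\exists\mathbb R$.

**Further research directions.** Shapiro [16] also expects hardness for curves whose building polygons have bounded size. We do not treat this refinement. It would also be interesting to find the analogue of Theorem 1 for geodesic curvature on the sphere, and the least $n$ for which $I>\mu$ occurs.

**Organization.** Section 2 outlines the proofs and collects the common tools. Theorem 1 is proved in Section 3. Section 4 contains the hardness part of Theorem 2 and the proof of Theorem 3. Membership in $\exists\mathbb R$ is proved in Section 5.

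## 2 Preliminaries

### 2.1 Outline of the approach

We present a curve as a family of arcs in a disc, joined by *bridges* that wind around the disc. If the arcs can be made straight, then the curve needs an inflection only where two consecutive bridges wind in opposite senses.

For the upper bound, the disc is a neighbourhood of a spanning tree of $G$. The arcs can then always be made straight, and there are $n+1$ bridges. The sense of each bridge is read off from the winding numbers of $\gamma$ around the faces. This lets us choose the tree so that at most $s_-$ bridges are clockwise.

For hardness, all bridges are counterclockwise and the difficulty lies inside the disc. We replace each pseudoline by two oppositely directed copies. If neither copy turns right, they bend away from each other, and a straight segment fits between them.

For the algorithm we need an optimal drawing of polynomial size. The obstacle is that an arc without inflections may be a very long spiral. We show that long spirals can be unwound.

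### 2.2 Polygons

A *polygon* is a closed piecewise linear curve whose only multiple points are finitely many double points at which two strands cross. We speak of its *corners* and *sides*, and keep the words vertex and edge for $G$. Let $\operatorname{ch}(P)$ be the number of changes between left and right in the cyclic sequence of turns of $P$, ignoring straight corners.

A polygon is *generic* if no three corners are collinear and no two share a coordinate. Every polygon can be made generic without changing its isotopy class or $\operatorname{ch}$, at the cost of at most $n$ new corners. To do so, first delete the straight corners. If a strand has a corner at a crossing, cut that corner off by a short side. The new side crosses the other strand once, and one turn is replaced by two of the same kind. Finally, perturb the corners.

**Lemma 1.** *Every polygon $P$ is isotopic to a curve with exactly $\operatorname{ch}(P)$ inflections, all of them simple zeros of the curvature.*

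*Proof.* Make $P$ generic and round each corner by a small smooth arc turning to the same side. Let $\theta$ be the direction angle of the resulting curve as a function of arc length.

Choose a smooth periodic function $g$ with exactly $\operatorname{ch}(P)$ zeros, all simple and interior to straight parts, such that $g\theta'\ge0$ and $\int g=\int\theta'$. The last condition is met by rescaling the positive or negative bumps of $g$. Put
$$\theta_\delta(t)=(1-\delta)\theta(t)+\delta\int_0^t g,\qquad T=(\cos\theta_\delta,\sin\theta_\delta).$$
Then $T$ is periodic. As $\delta\to0$ we have $\int T\to0$, while the matrix $\int TT^{\top}$ tends to a positive definite one. Hence the linear system $\int(1+\langle a,T\rangle)T=0$ has a solution $a\in\mathbb R^2$ that tends to $0$.

The curve with velocity $(1+\langle a,T\rangle)T$ is closed. For small $\delta>0$ it is $C^1$-close to the rounded polygon, and so isotopic to it. Its curvature is a positive multiple of $(1-\delta)\theta'+\delta g$, which has the same simple zeros as $g$. ∎

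For the converse, let $\sigma$ be either a generic polygon or a curve with finitely many inflections. In the second case, rotate it so that no inflection has a vertical tangent. The *switches* of a curve are the points where its curvature changes sign. In a polygon we choose one switch in the interior of each side whose two corners turn differently. Switches and crossings are called *marks*. An *extreme* is a local extremum of the $x$-coordinate along $\sigma$.

**Lemma 2.** *If $\sigma$ has $n$ crossings, $k$ switches and $v$ extremes, then it is isotopic to a polygon $P$ with $\operatorname{ch}(P)\le k$ and $O(v(n+k+v))$ corners.*

*Proof.* Draw a vertical line through every mark and every extreme, and one more line between any two consecutive ones. In each resulting slab, $\sigma$ consists of at most $v$ graphs of functions. They are disjoint, except possibly on one of the two bounding lines. Replace every graph by the segment with the same ends. This preserves the vertical order in each slab, and hence the isotopy class.

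Consider a new corner that is not a switch. The two arcs of $\sigma$ meeting there belong to one run between switches, and this run turns to one side only. If the corner is not an extreme, the two arcs form a convex or concave graph, so the corner turns to the same side or is straight. At an extreme, the turn is determined by which arc is on top, and this is preserved. The remaining $k$ corners separate runs of opposite signs, so $\operatorname{ch}(P)\le k$. ∎

By Lemmas 1 and 2,
$$I(\gamma)=\min\{\operatorname{ch}(P): P\text{ is a generic polygon isotopic to }\gamma\}.\tag{1}$$
In particular $I(\gamma)$ is even, and it does not matter whether inflections are required to be nondegenerate.

A *loop* of a curve is a subarc that starts and ends at the same crossing and is otherwise simple. A counterclockwise loop has total curvature greater than $\pi$. By this and its mirror image,

$(*)$ *every counterclockwise loop has a point of positive curvature, and every clockwise loop has a point of negative curvature.*

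### 2.3 Tangles and bridges

Let $D$ be a closed round disc centred at the origin. A *tangle* is a finite family of simple directed arcs in $D$ that meet $\partial D$ exactly in their ends. All ends are distinct, and the arcs meet only in finitely many double points, where they cross.

Two tangles are *equivalent* if an orientation-preserving homeomorphism of $D$ maps one to the other. A tangle together with $\partial D$ is a connected plane graph. Its class is therefore determined by the cyclic order of the ends and by the order and signs of the crossings along each arc. A tangle is *straight* if all its arcs are chords.

A *bridge* leaves the head of an arc radially outwards, follows a circle concentric with $D$ for less than a full turn, and returns radially to the tail of an arc. It is *positive* if it runs counterclockwise, and *negative* otherwise. A *closure* of a tangle is a single closed curve obtained by attaching one bridge at every end, with distinct radii for distinct bridges. Bridges may cross each other.

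**Lemma 3.** *Let $\gamma$ be a closure of a tangle equivalent to a straight one. Then $I(\gamma)$ is at most the number of sign changes in the cyclic sequence of bridges along $\gamma$.*

*Proof.* An equivalence of tangles extends radially to the plane, and the extension maps bridges to bridges of the same sign and radius. So we may assume that the tangle is straight. Keeping the order of the radii, we push all bridges into a thin annulus around $D$.

Prolong the chords across this annulus. The prolongations are disjoint there, and each meets every concentric circle once. Hence a homeomorphism that fixes $D$ and preserves these circles moves the radial parts of the bridges onto the prolongations.

Let $d$ be the direction of a prolonged chord at a point where it joins a circular arc. Let $\nu$ be the outer unit normal and $\tau$ the counterclockwise unit tangent there. Where the curve enters the circular arc, $\det(d,\tau)=\langle d,\nu\rangle>0$. Where it leaves, $\det(\tau,d)=-\langle d,\nu\rangle>0$. Thus a positive bridge turns left at both ends and along its circular arc. Likewise, a negative bridge turns only right. Replace the circular arcs by fine inscribed paths and apply (1). ∎

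## 3 Upper bound

Theorem 1 is trivial for $n=0$, so let $n\ge1$. A spanning tree $T$ of $G$ omits $n+1$ edges. We call an omitted edge $e$ *positive* if the interior of the unique cycle in $T+e$ lies on the left of $e$, and *negative* otherwise.

### 3.1 Constructing a drawing

**Lemma 4.** *For every spanning tree $T$, the number $I(\gamma)$ is at most the number of sign changes in the cyclic sequence of omitted edges along $\gamma$.*

*Proof.* After a homeomorphism of the plane, $D$ is a thin neighbourhood of $T$. The set $\gamma\cap D$ is a tree. So the arcs of $\gamma$ in $D$ are simple, any two cross at most once, and no three cross pairwise.

Such a tangle is equivalent to the family of chords with the same ends; compare [2, 6]. Indeed, the cyclic order of the ends determines which arcs cross and with which sign. The arcs crossing a given arc are pairwise disjoint, so their order along it is determined as well.

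Outside $D$ there are $n+1$ disjoint arcs, one in each omitted edge $e$. Together with an arc $J_e$ of $\partial D$, this arc bounds a disc whose interior is disjoint from $D$. The disc lies on the left of $e$ exactly when $e$ is positive. Any two of the arcs $J_e$ are nested or disjoint.

Replace the outer part of each $e$ by a bridge running over $J_e$, with radii increasing under inclusion. These bridges are disjoint, and the rotation system and outer face are unchanged. The bridge of $e$ has the sign of $e$, so Lemma 3 applies. ∎

Lemma 4 already gives $I(\gamma)\le n+1$, which is Nenashev's conjecture.

### 3.2 Choosing the tree

**Lemma 5.** *Some spanning tree of $G$ omits at most $s_-$ negative edges.*

*Proof.* We grow a spanning tree of the dual graph from the outer face. Each *step* crosses an edge from a reached face to a new face. By planar duality, the edges that are never crossed form a spanning tree $T$ of $G$. For a crossed edge $e$, the cycle in $T+e$ encloses exactly the new face and its descendants. Thus $e$ is positive if it is crossed from right to left, that is, if the step increases the winding number of $\gamma$ around the face. We call such steps *free* and the others *paid*. We must reach all faces with at most $s_-$ paid steps.

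For a Seifert circle $C$, let $L(C)$ and $R(C)$ be the sets of faces incident to an edge of $C$ from the left and from the right. A *region* is a component of the complement of the Seifert circles. It is a union of faces, merged at crossings: the face between the two incoming edges merges with the face between the two outgoing edges. We use two facts.

**(A)** If all faces of $R(C)$ are reached, then all faces of $L(C)$ can be reached by free steps.

**(B)** Two faces merged at a crossing lie in a common set $L(C)$.

Fact (A) is immediate. For (B), draw the crossing with both strands pointing upwards, and let $C$ contain the two edges on the right.

Let $\Omega$ be a region containing a reached face. If $\Omega$ is bounded from outside by a counterclockwise circle $C_0$, assume also that all of $L(C_0)$ is reached. We claim that we can reach all faces in $\Omega$ and in its holes, paying at most once for each clockwise circle that bounds a hole or lies in a hole. We use induction on the number of circles that bound or lie in holes.

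Suppose that an untreated hole is bounded by a clockwise circle $C$, and that a face of $L(C)$ is reached. With at most one paid step we reach a face in the region just inside $C$. By induction we reach all faces inside $C$. These include $R(C)$, so by (A) we reach all of $L(C)$. We repeat this as long as possible.

The circles having $\Omega$ on their left are the clockwise circles bounding holes, together with $C_0$ if it is present. For each such circle $C$, either all or none of $L(C)$ is now reached. By (B), two merged faces of $\Omega$ are both reached or both unreached. Since $\Omega$ is connected, all its faces are reached. In particular, every clockwise hole has been treated.

If a hole is bounded by a counterclockwise circle $C$, then $R(C)$ lies in $\Omega$. By (A) we reach all of $L(C)$ for free, and induction applies to the region just inside $C$. This proves the claim. The lemma is the claim for the unbounded region. ∎

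*Proof of Theorem 1.* A cyclic sequence with at most $s_-$ negative terms has at most $2s_-$ sign changes. So $I(\gamma)\le 2s_-$ by Lemmas 4 and 5. Reversing $\gamma$ gives $I(\gamma)\le2s_+$, and therefore
$$I(\gamma)\le 2\min(s_+,s_-)=s-|r|.$$
The *Seifert graph*, whose nodes are the Seifert circles and whose links are the crossings, is connected. Hence $s\le n+1$.

Suppose that $n\ge2$ and $I(\gamma)=n+1$. Then $s=n+1$, so the Seifert graph is a tree and the circles are $n+1$ edge-disjoint cycles of $G$. Omitting any one edge from each circle leaves a connected graph with $n-1$ edges, that is, a spanning tree. The sign of an omitted edge is the orientation of its circle.

A leaf of the Seifert graph is a circle consisting of a single edge $\ell$. The edges $e$ and $e'$ that precede and follow $\ell$ along $\gamma$ lie on a common circle, and they are distinct because $n\ge2$. Omitting $e'$ instead of $e$ transposes two adjacent terms of the sign sequence. By Lemma 4 both sequences must alternate, which is impossible for length at least three. So $I(\gamma)\le n$, and since $I(\gamma)$ is even, $I(\gamma)\le2\lfloor n/2\rfloor$.

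For sharpness we use the familiar examples with alternating loops; compare [11, 12, 15]. Take a counterclockwise circle with $a$ small loops inside and $b\le a$ small loops outside, each outer loop being followed by an inner one. The inner loops are counterclockwise and the outer loops clockwise. Thus $n=a+b$ and $r=a+1-b$, and $(*)$ gives $I\ge 2b=n+1-r$. These curves and their reverses realize all the stated pairs $(n,r)$. The choice $b=\lfloor n/2\rfloor$ gives the last assertion. ∎

## 4 Hardness

A *wiring diagram* $W$ consists of the graphs of $m$ piecewise linear functions $f_1,\dots,f_m:[-2,2]\to(-1,1)$, called *wires*. They are constant on $[-2,-1]$ and on $[1,2]$, and $f_1>\dots>f_m$ at the left end. Any two wires meet exactly once, in a transversal crossing interior to linear pieces, and no three meet.

The diagram is *stretchable* if there are $m$ nonvertical lines, numbered by increasing slope, such that each line meets the others from left to right in the same order as the corresponding wire does. Deciding stretchability is $\exists\mathbb R$-complete by Mnëv's theorem [10]; see also [9, 17]. A non-stretchable diagram with nine wires was found by Ringel [13].

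### 4.1 Constructing the curve

Let $D$ have radius $2$, and let $\delta>0$ be small. The tangle $X(W)$ has $M=2m+2$ arcs, namely the parts in $D$ of

- the graphs of $f_i+\delta$, directed to the right;
- the graphs of $f_i-\delta$, directed to the left;
- the line $x=-1$, directed upwards, and the line $x=1$, directed downwards.

Any two of these arcs cross at most once. They bound the *strips*
$$R_i=\{(x,y):|x|\le1,\ |y-f_i(x)|\le\delta\},$$
and the boundary of each strip is directed clockwise. We take $\delta$ so small that, for each $i$, the sets $R_i\cap R_j$ with $j\ne i$ project to disjoint subintervals of $(-1,1)$.

Let $K\ge2$, and choose $K$ disjoint short arcs of $\partial D$, numbered counterclockwise. In the convex hull of each we place a *block*. It consists of a squeezed copy of $X(W)$, with arcs $c_1,\dots,c_M$, and of $M$ nested chords $d_1,\dots,d_M$ disjoint from the copy. The chord $d_j$ runs from $v_j$ to $u_j$. In counterclockwise order, the ends of the block are
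$$u_1,\dots,u_M,\quad\text{the ends of the copy},\quad v_M,\dots,v_1.$$
The ends of the copy appear in the order that they have in $X(W)$, starting from the point $(0,2)$.

We close the tangle with positive bridges only. They join $u_j$ to the tail of $c_j$, the head of $c_j$ to $v_{j+1}$ for $j<M$, and the head of $c_M$ to the point $v_1$ of the next block. The $K$ bridges of the last kind get the smallest radii. We call the resulting curve $\gamma(W,K)$. It visits the blocks in cyclic order, and in each block it traverses $d_1,c_1,\dots,d_M,c_M$.

Every bridge passes over at most two blocks. So $\gamma(W,K)$ has $O(Km^2)$ crossings, and its plane graph can be computed in time polynomial in $K$ and $m$.

The bridge entering a block passes over $u_1$ and descends to $v_1$. The curve then follows $d_1$ back to $u_1$, rises, and crosses that bridge. Hence

$(**)$ *between the arcs $c_j$ of one block and those of the next, $\gamma(W,K)$ traverses a counterclockwise loop.*

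**Lemma 6.** *If $W$ is stretchable, then $I(\gamma(W,K))=0$.*

*Proof.* Scale the lines realizing $W$ so that all their crossings have $|x|<1$, and so that $|y|<1$ on them for $|x|\le 2$. Applied to these lines, the construction of $X(W)$ gives a straight tangle equivalent to $X(W)$.

Orientation-preserving projective maps of $D$ onto itself send chords to chords. A long translation of the Klein model with repelling point $(0,2)$, followed by a rotation, squeezes our chords into any prescribed neighbourhood of a point of $\partial D$. So the union of the $K$ blocks is equivalent to a straight tangle. All bridges are positive, and Lemma 3 applies. ∎

### 4.2 Extracting lines

The next proof rotates a tangent along a side, a standard device for pseudo-triangles and pseudo-quadrilaterals [14].

**Lemma 7.** *Let $R$ be a closed topological disc bounded by four smooth arcs $q_1q_2$, $q_2q_3$, $q_3q_4$, $q_4q_1$, directed clockwise. Suppose that their curvature is nonnegative and has finitely many zeros. Then $R$ contains a segment from $q_4q_1$ to $q_2q_3$.*

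*Proof.* First we note that no disc is bounded by a segment and a single smooth clockwise arc of nonnegative curvature. Such an arc would have a point off the line of the segment. Choose a point $o$ far away on the other side of this line. The point of the disc farthest from $o$ is then interior to the arc. There the arc bends strictly towards the disc, that is, to the right, which is a contradiction.

Let $E_+$ be the set of points $p$ of $q_1q_2$ whose forward tangent ray has an initial segment, possibly a single point, that lies in $R$ and ends on $q_2q_3$. Define $E_-$ in the same way with the backward ray and $q_4q_1$. Both sets are closed by compactness, and $q_2\in E_+$, $q_1\in E_-$.

Let $p$ be an interior point of $q_1q_2$ with positive curvature. Both tangent rays at $p$ enter the interior of $R$. Let $p_+$ and $p_-$ be the first points at which the forward and the backward ray return to $\partial R$. The segments $pp_+$ and $pp_-$ cut $R$ into three discs. Each is bounded by one segment and one clockwise path in $\partial R$. These paths run from $p$ to $p_+$, from $p_+$ to $p_-$, and from $p_-$ to $p$.

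By the first paragraph, each of the three paths has some $q_i$ in its interior. Starting from $p$, these points come in the order $q_2,q_3,q_4,q_1$. So the first path contains $q_2$, the last contains $q_1$, and the middle one contains $q_3$ or $q_4$. If it contains $q_3$, then $p_+$ lies on $q_2q_3$. If it contains $q_4$, then $p_-$ lies on $q_4q_1$.

Thus the closed set $E_+\cup E_-$ is dense in $q_1q_2$, and hence equal to it. Since the arc is connected, $E_+$ and $E_-$ have a common point. The tangent line at that point contains the required segment. ∎

**Lemma 8.** *If $W$ is not stretchable, then $I(\gamma(W,K))\ge2K$.*

*Proof.* Let $\sigma=\Phi(\gamma(W,K))$ be a curve with finitely many inflections, where $\Phi$ is an orientation-preserving homeomorphism. We show that in every block some arc $\Phi(c_j)$ has a point of negative curvature. By $(*)$ and $(**)$, these points alternate with points of positive curvature, which gives $2K$ inflections.

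Suppose that some block has no such point. We identify its copy with $X(W)$. By Lemma 7, each $\Phi(R_i)$ contains a segment $s_i$, directed from the image of the left side of $R_i$ to the image of its right side. The arc $t_i=\Phi^{-1}(s_i)$ joins these two sides within $R_i$.

Let $i<j$. The arc $t_j$ starts below $t_i$ and ends above it, so the two arcs meet. Neither contains an end of the other. Hence $s_i$ and $s_j$ cross in a single interior point. Comparing the ends once more, $t_j$ crosses $t_i$ from right to left, and the same holds for $s_j$ and $s_i$.

Consequently the direction angles of $s_1,\dots,s_m$, measured from $s_1$, increase and are smaller than $\pi$. After a rotation, all segments point to the right and have increasing slopes.

Now suppose that wire $i$ meets wire $j$ before wire $l$. Follow $t_i$ to its crossing $z$ with $t_l$, and continue $x$-monotonically within $R_i$ to the right side. This path must meet $t_j$. The continuation avoids $R_j$, because $R_i\cap R_j$ lies to the left of $z$. So $t_i$ meets $t_j$ before $t_l$. The lines through $s_1,\dots,s_m$ therefore realize $W$, a contradiction. ∎

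We can now prove the hardness part of Theorem 2. We may assume $\varepsilon<1$. The curve $\gamma(W,K)$ has $n\le CKm^2$ crossings, for an absolute constant $C\ge2$. Take $K=\lceil(Cm^2)^{1/\varepsilon}\rceil$, which is polynomial in $m$. Then $n\le K^{1+\varepsilon}$, and so $n^{1-\varepsilon}\le K$. By Lemmas 6 and 8, we have $I=0$ if $W$ is stretchable and $I\ge n^{1-\varepsilon}$ otherwise.

### 4.3 The invariant $\mu$

We recall the definition from [12]. At each of its vertices, a cycle of $G$ encloses one, two or three of the four quadrants. The vertex is *convex* in the first case and *reflex* in the last. A cycle is *admissible* if it has at most two convex vertices.

Label finitely many non-crossing points of $\gamma$ with signs. Every admissible cycle must contain either a point labelled $+$ at which its interior is on the left of $\gamma$, or a point labelled $-$ at which its interior is on the right. Then $\mu(\gamma)$ is the least number of sign changes along $\gamma$ in such a labelling.

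*Proof of Theorem 3.* We show that every admissible cycle $Z$ of $\gamma(W,K)$ has an edge with the interior of $Z$ on its left. Labelling one point of every edge with $+$ then gives $\mu=0$.

If $Z$ leaves $D$, it uses a circular part of a bridge, because the radial parts are disjoint. Take such a part of the largest radius. The cycle $Z$ lies in the disc of that radius. Since the bridge is positive, the interior of $Z$ is on its left.

It remains to show that a cycle $Z$ within $D$ has at least three convex vertices. This is a known property of arcs that cross pairwise at most once [1], and we recall the proof. We use induction on the number of reflex vertices. If there are none, then having fewer than three convex vertices would mean that an arc is not simple or that two arcs cross twice.

Otherwise, follow one of the two arcs at a reflex vertex into the interior of $Z$, until it first meets $Z$ again. This splits $Z$ into two cycles, each with fewer reflex vertices. It creates one convex vertex at the start and at most two at the end. By induction the two cycles have at least six convex vertices in total, so $Z$ has at least three.

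Finally, fix a non-stretchable $W$ and let $K$ grow. Then $n=\Theta(K)$ and $\mu=0$, while $I\ge2K$ by Lemma 8. ∎

## 5 Algorithm

The algorithm rests on the following normal form, which we prove in Section 5.2.

**Lemma 9.** *Every curve $\gamma$ with $n\ge1$ crossings is isotopic to a generic polygon $P$ with $\operatorname{ch}(P)=I(\gamma)$ and $O(n^2)$ extremes.*

### 5.1 Verifying a drawing

By Lemmas 9 and 2 and Theorem 1, the minimum in (1) is attained by a generic polygon with $O(n^4)$ corners. A problem is in $\exists\mathbb R$ if its positive instances are exactly those with a certificate of polynomially many real numbers that a real RAM verifies in polynomial time [8].

Our certificate is the list of corners. The verifier checks that they define a generic polygon $P$ with $\operatorname{ch}(P)\le k$, and computes its directed plane graph. It compares this graph with $G$ by trying each of the $2n$ possible images of a fixed edge. So deciding whether $I(\gamma)\le k$ is in $\exists\mathbb R$, which proves Theorem 2 assuming Lemma 9. In particular, $I(\gamma)$ can be computed in polynomial space.

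### 5.2 Normalization

Let $Q$ be a simple polygonal path that turns left at every corner. Let $\xi$ be the $x$-coordinate, or a continuous branch of the polar angle around a point not on $Q$. Assume that $\xi$ is strictly monotone on every side. The local extrema of $\xi$ cut $Q$ into *pieces*, and the *width* of a piece is the length of its $\xi$-range.

The following is the big-little-big lemma of flat folding [4]. We will apply it to a narrowest piece with respect to the polar angle. The same choice is used to normalize faces of cyclic clustered graphs in [5].

**Lemma 10.** *Every piece other than the first and the last is strictly wider than at least one of its two neighbours.*

*Proof.* In Cartesian or polar coordinates, the pieces are graphs of functions of $\xi$. Both neighbours of a piece $e$ lie on its left side. If both were at least as wide as $e$, both would be defined over its whole range. They touch $e$ at opposite ends of this range. By the intermediate value theorem they would meet, but $Q$ is simple. ∎

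*Proof of Lemma 9.* Among the generic polygons attaining the minimum in (1), choose $P$ with the fewest extremes. By Theorem 1 it has at most $2n+1$ marks. They cut $P$ into at most $3n+1$ paths, each turning to one side only. It suffices to show that each of these paths has $O(n)$ extremes. Suppose that one has more than $Cn$, for a sufficiently large constant $C$.

*Step 1: finding a spiral.* Consider the $x$-monotone pieces between consecutive extremes of this path. By Lemma 10 their widths first increase strictly and then decrease strictly, with at most one tie in between. So at least half of them form a subpath $S=e_1\cdots e_N$ along which, in a suitable direction, the widths increase strictly. By symmetry we may assume that $S$ turns left in this direction.

The $x$-ranges of the pieces are nested. Rightward pieces are convex graphs and leftward pieces are concave graphs. If $e_i$ is rightward, then $e_i$ and $e_{i+2}$ lie below $e_{i+1}$. In particular, $e_{i+2}$ passes below the common end of $e_i$ and $e_{i+1}$, so it lies below $e_i$. Symmetrically, if $e_i$ is leftward, then $e_{i+2}$ lies above it.

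Place the origin between $e_1$ and $e_2$, so that it lies on the line of no side of $P$ and no corner lies on the $x$-axis. It is above all rightward pieces and below all leftward ones, and hence on the left of every side of $S$. So $S$ is the graph of a function $\rho(\varphi)$ in polar coordinates, over an interval of length at least $(N-1)\pi$. The inequality $\rho(\varphi+2\pi)>\rho(\varphi)$ holds on the $y$-axis. Since $S$ is simple, it holds wherever both sides are defined.

*Step 2: the strands inside the spiral.* The *channel* consists of the points with polar angle $\varphi$ and radius strictly between $\rho(\varphi)$ and $\rho(\varphi+2\pi)$. A point of the plane belongs to it for at most one value of $\varphi$. Since there are at most $2n+1$ marks and $C$ is large, a long stretch of the channel is free of marks. After shifting $\varphi$ by a multiple of $2\pi$, there is no mark in the channel over $[-2\pi,6\pi]$, and $\rho$ is defined on a neighbourhood of $[-2\pi,8\pi]$.

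Consider the components of $P$ in the channel over $[-2\pi,6\pi]$. They are disjoint simple paths, each turning to one side only. They avoid $S$, so their ends have $\varphi=-2\pi$ or $\varphi=6\pi$. We traverse each so that it turns left, and cut it into pieces monotone in $\varphi$.

Suppose that a component has three or more pieces. Its first and last pieces are wider than their neighbours, since they reach an end of the range of $\varphi$. A narrowest of the other pieces then contradicts Lemma 10. So every component has at most two pieces.

Let $\theta$ denote the direction angle of travel. On a piece along which $\varphi$ decreases, a branch of $\theta-\varphi$ stays in $(-\pi,0)$, while $\theta$ does not decrease. Such a piece has width less than $\pi$. In a component with two pieces, the pieces have equal widths and $\varphi$ decreases on one of them. This component therefore does not reach $[-\pi,5\pi]$. A component with one piece has width $8\pi$, so $\varphi$ increases along it.

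Thus, over $[-\pi,5\pi]$, the spiral and the part of $P$ in the channel are polar graphs
$$\rho(\varphi)=\rho_1(\varphi)<\rho_2(\varphi)<\dots<\rho_q(\varphi)<\rho(\varphi+2\pi),$$
and all of them turn left as $\varphi$ increases.

*Step 3: removing a turn.* Fix a small $\eta>0$. For $a\in\{0,4\pi\}$, let $\Delta_a$ be the disc bounded by the graph of $\rho-\eta$ over $[a,a+2\pi]$ and a segment of the positive $x$-axis. The polygon meets the annulus between $\partial\Delta_0$ and $\partial\Delta_{4\pi}$ exactly in the graphs of $\rho_1,\dots,\rho_q$ over $[0,4\pi]$. We replace these $q$ paths by paths that go around the origin only once.

Over $[\pi,2\pi]$ each graph first descends and then ascends, because its direction angle increases within $(\pi,3\pi)$. Let $-h_1$ be the least height of the graph of $\rho_1$ over this interval. The other graphs go strictly lower. Choose $h_1<h_2<\dots<h_q$ so close together that the $j$-th graph reaches height $-h_j$.

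Follow the $j$-th graph from $\varphi=0$ until it first reaches height $-h_j$. There, turn left onto the horizontal ray pointing to the right. The $j$-th ray lies below $\Delta_0$ and below the retained parts of the graphs with smaller index. It starts to the right of the descending parts of the graphs with larger index. So the $q$ paths obtained are simple and disjoint.

Shrink $\Delta_0$, its contents and these paths towards the origin by a very large factor. The rays now run just below the positive $x$-axis. The original graph of $\rho_j$ crosses that axis upwards at $\varphi=4\pi$. Hence the $j$-th ray meets it at a point $z_j$ with $\varphi$ slightly less than $4\pi$. Stop the ray at $z_j$, turn left, and follow the original graph up to $\varphi=4\pi$. The $j$-th ray passes below $z_i$ for $i<j$, and it stops before the final parts of the paths with $i>j$. So the new paths are again disjoint, and they lie in $\Delta_{4\pi}$.

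Let $P'$ consist of the shrunken part, the new paths, and the part of $P$ outside $\Delta_{4\pi}$. In both polygons an annulus is crossed by $q$ disjoint paths with the same pairing of ends. The homothety on $\Delta_0$ and the identity outside $\Delta_{4\pi}$ therefore extend over these paths, and then over the discs into which the paths cut the annulus. So $P'$ is isotopic to $P$.

Each new path turns only to the side to which the old one did, so $\operatorname{ch}(P')=\operatorname{ch}(P)$. The old and the new path have the same initial and final directions. Along both, $\varphi$ increases and $\theta-\varphi$ stays in $(0,\pi)$. The polar angle grows by $4\pi$ on the old path and by $2\pi$ on the new one. So the new path turns by $2\pi$ less, and has two extremes fewer. A small perturbation makes $P'$ generic, contradicting the choice of $P$. ∎

## References

1. A. Arroyo, J. Bensmail, R. B. Richter. Extending drawings of graphs to arrangements of pseudolines. *Proc. SoCG*, 2020.
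2. H.-J. Bandelt, V. Chepoi, D. Eppstein. Combinatorics and geometry of finite and infinite squaregraphs. *SIAM J. Discrete Math.* 24, 2010.
3. J. Canny. Some algebraic and geometric computations in PSPACE. *Proc. STOC*, 1988.
4. E. D. Demaine, J. O'Rourke. *Geometric Folding Algorithms*. Cambridge University Press, 2007.
5. R. Fulek. C-planarity of embedded cyclic c-graphs. arXiv:1602.01346, 2016.
6. D. Eppstein, M. van Garderen, B. Speckmann, T. Ueckerdt. Convex-arc drawings of pseudolines. arXiv:1601.06865, 2016.
7. J. Erickson. Optimal curve straightening is $\exists\mathbb R$-complete. arXiv:1908.09400, 2019.
8. J. Erickson, I. van der Hoog, T. Miltzow. Smoothing the gap between NP and $\exists\mathbb R$. *Proc. FOCS*, 2020.
9. J. Matoušek. Intersection graphs of segments and $\exists\mathbb R$. arXiv:1406.2636, 2014.
10. N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Lecture Notes in Math.* 1346, 1988.
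11. G. Nenashev. Counting the minimal number of inflections of a plane curve. arXiv:1402.5659, 2014.
12. S. Ohno, T. Ozawa, M. Umehara. Closed planar curves without inflections. *Proc. Amer. Math. Soc.* 141, 2013. arXiv:1103.3343.
13. G. Ringel. Teilungen der Ebene durch Geraden oder topologische Geraden. *Math. Z.* 64, 1956.
14. G. Rote, F. Santos, I. Streinu. Pseudo-triangulations: a survey. *Contemp. Math.* 453, 2008.
15. B. Shapiro. Tree-like curves and their number of inflection points. arXiv:dg-ga/9708009, 1997.
16. B. Shapiro. Combinatorics of inflection points of plane curve shadows. arXiv:2605.27471, 2026.
17. P. W. Shor. Stretchability of pseudolines is NP-hard. *DIMACS Ser. Discrete Math. Theoret. Comput. Sci.* 4, 1991.
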